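# A Short Proof of the Collaborative Information Bottleneck Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vera, Rey Vega and Piantanida determined the complexity-relevance region of the *Two-way Collaborative Information Bottleneck* (TW-CIB), in which two encoders talk for $K$ rounds so that each learns about a hidden source. We give a short, self-contained proof of their theorem for every finite source and every $K$. The code follows one rule: the speaker runs ordinary rejection sampling and announces the last binary digits of the time at which it stopped. One union bound controls the probability that the listener infers a wrong time. This replaces the covering, packing and Markov lemmas, and it needs none of the hash functions or Poisson processes of one-shot methods. We also obtain cardinality bounds that do not grow with the round. Announcing further digits proves the same authors' inner bound for the *Collaborative Distributed Information Bottleneck* (CDIB), with no Fourier–Motzkin elimination.

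**Index Terms:** Information bottleneck; interactive source coding; logarithmic loss; side information; rejection sampling.

## I. Introduction

Data are often compressed in order to predict something that was never observed. The information bottleneck [2] judges such a description by its *complexity*, the number of bits it occupies, and by its *relevance*, its mutual information with the hidden variable. When the data are split between two sites, the description becomes a conversation, and each message can exploit what the listener already knows.

The main theorem of Vera, Rey Vega and Piantanida [1, Theorem 1] gives the exact tradeoff for such a conversation. In this paper we derive it from the basic properties of entropy, the weak law of large numbers, and elementary linear algebra and compactness. No coding theorem or coding lemma is quoted.

### A. Related Work

The achievability proof in [1] uses superposed random codebooks and random binning. It quotes five lemmas on strong typicality: conditional typicality, covering, packing, a generalized Markov lemma, and a lemma on the law induced by the encoder. Auxiliary rates are then removed by Fourier–Motzkin elimination. As noted in [1], logarithmic loss [3] also links the problem to Kaspi's two-way extension [4] of Wyner–Ziv coding [5]; see also [6], [7]. That reduction leaves the coding argument inside Kaspi's theorem.

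A second route is to simulate the auxiliary variables. Yassaee, Gohari and Aref [8] combine Slepian–Wolf decoding with a theorem on the output statistics of random binning, and compare two protocols in total variation. Tyagi et al. [9] use interactive Slepian–Wolf coding and randomness extraction.

The shortest arguments we know of sample each description with exactly the desired law, which makes a Markov lemma unnecessary. Li and Anantharam [10] prove the Wyner–Ziv theorem in this way. They attach random message labels to the points of a Poisson process and let each terminal minimize a weighted arrival time. Their Poisson matching lemma then compares the two minimizers. A version for networks is given in [11].

Closest to our work is the protocol of Braverman and Rao [12], whose one-way form is analyzed in [13]. The speaker performs rejection sampling on shared points, and the listener searches under a magnified copy of its own distribution. We take both ideas from them. In their protocol, the accepted point is identified by a block number together with random hash values. The ensemble sampler of Phan and Khisti [14] likewise sends a batch number and a hash value. For recent work on encoding the index of a rejection sampler without side information, see [15].

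### B. Contributions

Our simplification is that the accepted point needs no label, hash value or block number. *Its position modulo $M$ identifies it.* Grouping codewords by index is familiar from finite codebooks [7], but we are not aware of this use of the residue of a stopping time.

Each message then involves only one i.i.d. uniform sequence and a threshold test at each terminal. Its error analysis is the single sum (15). In comparison with [12], the hash functions and the block number disappear, along with their error events. In comparison with [10], the labels, the weighted minimizations and the matching lemma disappear. Residues modulo powers of two are also nested, so a less informed listener simply needs more digits of the same integer. This gives the CDIB inner bound [1, Theorem 2] in a few more lines.

The other ingredients are known ideas, which we prove in full.

- The converse uses Kaspi's auxiliary variables, as does [1]. We verify their Markov chains, which [1] only states, through one form of Kaspi's conditional independence lemma. Its proof is the rectangle property of protocols [16]; compare the factorization method of [17].
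- The cardinality bounds, also stated without proof in [1], come from a multiplicative perturbation in the manner of [18]. We apply it to one history at a time, in the spirit of the recursion in [19], and this gives smaller alphabets.

Sections II and III state the two theorems. Section IV proves the converse, and Section V concludes. The sampling lemma, the achievability proofs and the cardinality bounds occupy Appendices A, B and C.

### Conventions and Notations

Source and auxiliary alphabets are finite, and logarithms are binary. For a block $S^n$, we write $S_t$ for its $t$-th letter and $S_{<t}$, $S_{\le t}$, $S_{>t}$ for its segments. A Markov chain is written $X-Y-Z$. A conditional pmf evaluated on blocks means the product of its single-letter values. Conditional pmfs given null events are fixed arbitrarily.

We number the $m=2K$ messages consecutively. The sources of the speaker and the listener at step $j$ are
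$$
(A_j,B_j)=\begin{cases}(X_1,X_2),& j\text{ odd},\\ (X_2,X_1),& j\text{ even}.\end{cases}
$$
For auxiliary variables $V_1,\dots,V_m$, put $W_j=(V_1,\dots,V_j)$ and $W=W_m$, with $W_0$ constant. Our $V_{2l-1}$, $V_{2l}$ and $W$ are the $V_{1,l}$, $V_{2,l}$ and $W_{1,K+1}$ of [1].

## II. Two-way Collaborative Information Bottleneck

### A. Problem statement

Let $S=(X_1,X_2,Y_1,Y_2)$ have an arbitrary pmf $p$, and let $S^n$ consist of independent copies of $S$. Encoder $i$ sees $X_i^n$ and wants to learn about $Y_i^n$.

**Definition 1 (Code and complexity-relevance region).** A $K$-round code of length $n$ consists of finite sets $\mathcal T_j$ and deterministic maps that produce the messages
$$T_j=f_j(A_j^n,T_{<j})\in\mathcal T_j,\qquad j=1,\dots,m.$$
Its transcript is $T=(T_1,\dots,T_m)$. Its rates are $\frac1n\sum_{j\text{ odd}}\log|\mathcal T_j|$ and $\frac1n\sum_{j\text{ even}}\log|\mathcal T_j|$.

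A tuple $(R_1,R_2,\mu_1,\mu_2)\in\mathbb R_{\ge0}^4$ belongs to $\mathcal R_{\text{TW-CIB}}(K)$ if, for every $\varepsilon>0$ and all large $n$, some code has rates at most $R_1+\varepsilon$ and $R_2+\varepsilon$ and satisfies
$$\tfrac1n I(Y_i^n;TX_i^n)\ge\mu_i-\varepsilon,\qquad i=1,2.$$

*Remark 1.* In [1], the map $f_j$ is not given the speaker's own earlier messages. The definitions agree, because the speaker can recompute them.

### B. Characterization of the complexity-relevance region

Call $(V_1,\dots,V_m)$ *admissible* if $V_j-(A_j,W_{j-1})-S$ for every $j$. Equivalently, there are kernels $p_j$ such that
$$p(s,v_1,\dots,v_m)=p(s)\prod_{j=1}^m p_j(v_j|a_j,w_{j-1}).\tag{1}$$

**Theorem 1 (TW-CIB region; [1, Theorem 1] with smaller alphabets).** A nonnegative tuple lies in $\mathcal R_{\text{TW-CIB}}(K)$ if and only if some admissible variables satisfy
$$R_1\ge I(X_1;W|X_2),\tag{2}$$
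$$R_2\ge I(X_2;W|X_1),\tag{3}$$
$$\mu_1\le I(Y_1;WX_1),\tag{4}$$
$$\mu_2\le I(Y_2;WX_2).\tag{5}$$
The region is unchanged if one requires
$$|\mathcal V_j|\le|\mathcal A_j|+3\quad(j<m),\qquad|\mathcal V_m|\le|\mathcal X_2|+1.\tag{6}$$

*Proof.* See Section IV for the converse, Appendix B for achievability, and Appendix C for (6). ∎

*Remark 2.* The bounds in [1] have the form (6) with each source alphabet size multiplied by the size of a history alphabet. Hence (6) implies them.

## III. Collaborative Distributed Information Bottleneck

In [1], achievability in Theorem 1 is obtained by adapting the proof of a second result. We recover that result too, although our proof of Theorem 1 does not depend on it.

### A. Problem statement

Now $S=(X_1,X_2,Y)$, and a decoder with no source of its own overhears the transcript. Codes, rates and admissibility are as before. The region $\mathcal R_{\text{CDIB}}(K)$ of triples $(R_1,R_2,\mu)$ is defined as in Definition 1, with the single relevance condition $\frac1nI(Y^n;T)\ge\mu-\varepsilon$.

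### B. Inner bound to the complexity-relevance region

**Theorem 2 (CDIB inner bound; [1, Theorem 2] with smaller alphabets).** A nonnegative triple lies in $\mathcal R_{\text{CDIB}}(K)$ if some admissible variables satisfy
$$
\begin{aligned}
R_1&\ge\rho_1:=I(X_1;W|X_2),\\
R_2&\ge\rho_2:=I(X_2;V_m|W_{m-1})+I(X_2;W_{m-1}|X_1),\\
R_1+R_2&\ge I(X_1X_2;W),\\
\mu&\le I(Y;W).
\end{aligned}\tag{7}
$$
Imposing (6) does not shrink this inner bound.

*Proof.* See Appendices B and C. ∎

## IV. Converse in Theorem 1

Fix an achievable tuple, $\varepsilon>0$, and a code as in Definition 1.

**Lemma 1 (Independence across a cut).** For $0\le t\le n$ and $0\le j\le m$, the segments $S_{\le t}$ and $S_{>t}$ are independent given $(T_{\le j},X_{1,\le t},X_{2,>t})$.

*Proof.* The event $T_{\le j}=\tau$ occurs exactly when each encoder answers the relevant prefixes of $\tau$ as $\tau$ prescribes. Its indicator is therefore a product $\varphi(x_1^n)\psi(x_2^n)$. Once $x_{1,\le t}$ and $x_{2,>t}$ are fixed, $\varphi$ depends only on $s_{>t}$ and $\psi$ only on $s_{\le t}$. The source pmf also factors across the cut, so the conditional pmf does. ∎

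### A. Auxiliary variables

Put $Z_t=(X_{1,<t},X_{2,>t})$, and let $J$ be uniform on $\{1,\dots,n\}$ and independent of $S^n$. Define
$$S=S_J,\qquad V_1=(J,Z_J,T_1),\qquad V_j=T_j\quad(j\ge2).$$
Then $S$ has pmf $p$ and is independent of $(J,Z_J)$.

For odd $j$, condition on $(T_{<j},Z_t,X_{1,t})$. The message $T_j$ becomes a function of $S_{>t}$, which is independent of $S_t$ by Lemma 1 at cut $t$. For even $j$, condition on $(T_{<j},Z_t,X_{2,t})$. Now $T_j$ is a function of $S_{<t}$, which is independent of $S_t$ by Lemma 1 at cut $t-1$. Hence
$$I(T_j;S\,|\,A_j,J,Z_J,T_{<j})=0.$$
For $j\ge2$, this is the required Markov chain. For $j=1$, add $I(J,Z_J;S|X_1)=0$ to obtain $I(V_1;S|X_1)=0$. The variables are thus admissible.

### B. Constraints on $R_1$ and $\mu_2$

The chain rule and the fact that conditioning reduces entropy give
$$
\begin{aligned}
H(X_1^n|TX_2^n)&=\sum_t H(X_{1,t}|TX_2^nX_{1,<t})\\
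&\le\sum_tH(X_{1,t}|TZ_tX_{2,t})=nH(X_1|WX_2),
\end{aligned}\tag{8}
$$
$$
\begin{aligned}
H(Y_2^n|TX_2^n)&\ge\sum_t H(Y_{2,t}|TX_2^nS_{<t})\\
&\overset{(a)}=\sum_tH(Y_{2,t}|TZ_tX_{2,t})=nH(Y_2|WX_2),
\end{aligned}\tag{9}
$$
where $(a)$ is Lemma 1 at cut $t-1$. Given $X_2^n$, the odd messages determine $T$. Therefore
$$n(R_1+\varepsilon)\ge H(T|X_2^n)\ge I(X_1^n;T|X_2^n)\ge nI(X_1;W|X_2)\tag{10}$$
by (8), while (9) gives
$$n(\mu_2-\varepsilon)\le I(Y_2^n;TX_2^n)\le nI(Y_2;WX_2).\tag{11}$$

### C. Constraints on $R_2$ and $\mu_1$

Exchange the subscripts 1 and 2 in (8)–(11), and run the chain rule from $t=n$ downwards. This leaves $Z_t$, and hence $W$, unchanged. Step $(a)$ now uses cut $t$, and the even messages determine $T$ given $X_1^n$. We obtain $R_2+\varepsilon\ge I(X_2;W|X_1)$ and $\mu_1-\varepsilon\le I(Y_1;WX_1)$.

### D. Passage to the limit

For each $\varepsilon>0$, some admissible variables satisfy (2)–(5) up to $\varepsilon$. By Lemma 3 in Appendix C, they may be taken on fixed alphabets obeying (6). The kernels in (1) then range over a compact set, on which the four mutual informations are continuous. Any limit point as $\varepsilon\to0$ satisfies (2)–(5). ∎

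## V. Summary and Discussion

The TW-CIB region is achieved by exchanging the low-order digits of stopping times. Rejection sampling gives the descriptions their exact joint law with all the sources, including the hidden ones. The ordinary law of large numbers therefore applies in every round.

We have not tried to optimize performance at finite length. The searches take exponential time, and the one-shot bound of [10] is sharper than Lemma 2 and covers general alphabets. The CDIB outer bounds and the Gaussian and binary evaluations in [1] are separate results that we have not revisited.

## Appendix A: Rejection Sampling and Residues

A *table* on a finite set $\mathcal U$ is a sequence $(U_k,L_k)_{k\ge0}$ of independent uniform points of $\mathcal U\times[0,1]$. Given pmfs $P,Q$ on $\mathcal U$, a real $\gamma>0$ and an integer $M\ge1$, define
$$N=\min\{k:\ L_k<P(U_k)\},\tag{12}$$
$$\hat N=\min\{k:\ L_k<\gamma Q(U_k),\ \ k\equiv N\ (\mathrm{mod}\ M)\},\tag{13}$$
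with $\min\emptyset=0$. Besides the table and the parameters, finding $N$ requires only $P$. Finding $\hat N$ requires only $Q$ and $N\bmod M$.

**Lemma 2 (A residue identifies the sample).** The sample $U_N$ has pmf $P$, and
$$\Pr\{\hat N\ne N\}\le\Pr\{P(U_N)>\gamma Q(U_N)\}+\frac{\gamma}{M}.\tag{14}$$

*Proof.* Put $\theta=1/|\mathcal U|$. An index $k$ passes the test in (12) with $U_k=u$ with probability $\theta P(u)$, so it passes with total probability $\theta$. Thus some index passes almost surely, and $U_N\sim P$.

Call $k$ a *candidate* if $L_k<\gamma Q(U_k)$. This has probability at most $\gamma\theta$. If $P(U_N)\le\gamma Q(U_N)$, then $N$ is a candidate, and an error requires an earlier candidate congruent to $N$.

For $k<\ell$, independence gives
$$\Pr\{k\text{ is a candidate},\ N=\ell\}\le\gamma\theta\cdot(1-\theta)^{\ell-1}\cdot\theta,$$
since the other $\ell-1$ indices below $\ell$ must fail the test in (12) and $\ell$ must pass it. At most $\ell/M$ indices $0\le k<\ell$ are congruent to $\ell$. The probability of an earlier congruent candidate is therefore at most
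$$\sum_{\ell\ge1}\frac{\ell}{M}\,\gamma\theta^2(1-\theta)^{\ell-1}=\frac\gamma M.\tag{15}$$
∎

## Appendix B: Achievability Proofs

### A. Achievability in Theorem 1

Fix admissible variables satisfying (2)–(5), and fix $\delta>0$. Put
$$r_j=I(A_j;V_j|B_jW_{j-1})=H(V_j|B_jW_{j-1})-H(V_j|A_jW_{j-1}).$$
The second equality holds because $I(B_j;V_j|A_jW_{j-1})=0$. The same fact and the chain rule give
$$\sum_{j\text{ odd}}r_j=I(X_1;W|X_2),\qquad\sum_{j\text{ even}}r_j=I(X_2;W|X_1).\tag{16}$$

*Code generation.* For each $j$, draw a table on $\mathcal V_j^n$, independently of the other tables and of $S^n$. We first define reference sequences, for the analysis only. For $j=1,\dots,m$ in turn, let $N_j$ and $\hat N_j$ be given by (12) and (13) on table $j$, with
$$
\begin{aligned}
P&=p_{V_j|A_jW_{j-1}}(\cdot\,|A_j^n,W_{j-1}^n),&\gamma&=2^{n(r_j+\delta)},\\
Q&=p_{V_j|B_jW_{j-1}}(\cdot\,|B_j^n,W_{j-1}^n),&M&=2^{\lceil n(r_j+2\delta)\rceil},
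\end{aligned}
$$
and set $V_j^n=U_{N_j}$. Table $j$ is independent of $(S^n,W_{j-1}^n)$, so Lemma 2 applies conditionally on this pair. By induction on $j$, the block $(S^n,W^n)$ is *exactly* i.i.d. with pmf (1).

*Encoding and decoding.* Each encoder keeps its own copy of $W_{j-1}^n$ and uses that copy to form $P$ or $Q$. At step $j$, the speaker runs the search (12) and sends the $\lceil n(r_j+2\delta)\rceil$ lowest binary digits of the result. The listener runs the search (13) with the residue received. Each appends the table entry it found to its own copy.

If $\hat N_j=N_j$ for all $j$, then by induction both copies equal the reference sequence at every step. By (16), the rates are at most $R_i+2K\delta+K/n$.

*Error probability.* Averaging (14) gives
$$
\Pr\{\hat N_j\ne N_j\}\le\Pr\left\{\frac1n\sum_{t=1}^n\log\frac{p(V_{j,t}|A_{j,t},W_{j-1,t})}{p(V_{j,t}|B_{j,t},W_{j-1,t})}>r_j+\delta\right\}+2^{-n\delta}.\tag{17}
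$$
The summands are i.i.d., almost surely bounded, and have mean $r_j$. So the right side tends to zero. With $h_i=H(Y_i|X_iW)$, the law of large numbers also shows that
$$p(Y_i^n|X_i^n,W^n)\ge2^{-n(h_i+\delta)},\qquad i=1,2,\tag{18}$$
with probability tending to one.

Let $\mathcal G$ be the event that (18) holds and $\hat N_j=N_j$ for all $j$. For every large $n$ we have $\Pr(\mathcal G)\ge1-\delta$, so some realization of the tables gives $\mathcal G$ conditional probability at least $1-\delta$. Fix that realization. The code is now deterministic, and the law of $S^n$ is unchanged.

*Relevance.* Let encoder $i$ list all $y^n$ that satisfy its inequality in (18), using its own copy of $W^n$. This list is a function of $(T,X_i^n)$. It has at most $2^{n(h_i+\delta)}$ members, because their probabilities sum to at most one. On $\mathcal G$, it contains $Y_i^n$. Conditioning on whether $Y_i^n$ is in the list gives
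$$H(Y_i^n|TX_i^n)\le1+n(h_i+\delta)+\delta n\log|\mathcal Y_i|.$$
Hence, for both $i=1$ and $i=2$,
$$\tfrac1nI(Y_i^n;TX_i^n)\ge I(Y_i;WX_i)-\delta(1+\log|\mathcal Y_i|)-\tfrac1n.$$
Since $\delta$ is arbitrary, the tuple is achievable. ∎

### B. Achievability in Theorem 2

Use the same tables and the same searches. Put
$$c_j=I(A_j;V_j|W_{j-1})=H(V_j|W_{j-1})-H(V_j|A_jW_{j-1}).$$
Then $c_j\ge r_j$, and admissibility gives $\sum_jc_j=I(X_1X_2;W)$.

The decoder is a listener for which $B_j$ is constant. It runs (13) with $Q=p_{V_j|W_{j-1}}(\cdot\,|W_{j-1}^n)$ and with $c_j$ in place of $r_j$ in $\gamma$ and $M$. By the argument for (17), it recovers $N_1,\dots,N_m$ in order with probability tending to one, provided it is given the $\lceil n(c_j+2\delta)\rceil$ lowest digits of each.

Let encoder 2 send all these digits of $N_m$ in its last message. The rates spent so far are at most $\rho_i+2K\delta+K/n$, since
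$$\rho_1=\sum_{j\text{ odd}}r_j,\qquad\rho_2=c_m+\sum_{j\text{ even},\,j<m}r_j.$$
The missing digits of $N_1,\dots,N_{m-1}$ form a string of fixed length $n\Delta+O(1)$, where by (7)
$$\Delta=\sum_{j<m}(c_j-r_j)=I(X_1X_2;W)-\rho_1-\rho_2\le(R_1-\rho_1)+(R_2-\rho_2).$$
Both terms on the right are nonnegative. We can therefore cut the string into two pieces, with piece $i$ of length at most $n(R_i-\rho_i)+O(1)$.

Unless an error has occurred, each encoder knows $N_1,\dots,N_{m-1}$ when it composes its last message. Encoder $i$ appends its version of piece $i$ to that message, so its rate is at most $R_i+2K\delta+O(1/n)$.

Finally, include the decoder's success in $\mathcal G$, and replace (18) by $p(Y^n|W^n)\ge2^{-n(H(Y|W)+\delta)}$. Fixing the tables and forming the list at the decoder gives
$$\tfrac1nI(Y^n;T)\ge I(Y;W)-\delta(1+\log|\mathcal Y|)-\tfrac1n.$$
Since $\delta$ is arbitrary, the triple is achievable. ∎

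## Appendix C: Cardinality Bounds

**Lemma 3 (Pruning).** Any admissible variables can be replaced by admissible variables obeying (6), without changing the right sides of (2), (3) and (5) and without decreasing that of (4).

*Proof.* Call $v$ a *successor* of the history $w$ at step $j$ if $\Pr\{W_{j-1}=w,V_j=v\}>0$. Suppose that some $w$ has more successors than the bound in (6). We show how to delete one.

Let $\alpha$ be a real function supported on these successors, with
$$\sum_v\alpha(v)\,p_j(v|a,w)=0\qquad\text{for all }a\in\mathcal A_j.\tag{19}$$
If $\alpha\ge-1$, then multiplying $p_j(v|a,w)$ by $1+\alpha(v)$, for this $w$ only, gives another kernel. By (1), the new variables are admissible.

This operation multiplies the joint pmf by a function of $W_j$ alone. Thus the law of $S$ given any surviving value of $W$ is unchanged, while the change in the law of $W$ is linear in $\alpha$. Each right side in (2)–(5) is a constant minus an average, over $W$, of a function of the law of $S$ given $W$. Its change is therefore a linear form in $\alpha$.

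Require the forms for (2), (3) and (5) to vanish. Together with (19), this makes $|\mathcal A_j|+3$ homogeneous equations. When $j=m$, the chain $V_m-(X_2,W_{m-1})-S$ shows that (2) and (5) do not depend on $p_m$, so $|\mathcal X_2|+1$ equations suffice. In both cases there are more unknowns than equations.

Take a nonzero solution, with its sign chosen to make the form for (4) nonnegative. Averaging (19) over the law of $A_j$ given $W_{j-1}=w$ yields $\sum_v\alpha(v)\,p(v|w)=0$, so $\alpha$ takes a negative value. Scale it by a positive constant so that $\min\alpha=-1$. The perturbation then deletes a successor and strictly shrinks the support of $W$.

After finitely many deletions, no history has too many successors. Now replace each $V_j$ by its rank among the successors of $W_{j-1}$. By induction, the old and new $W_j$ determine each other for every $j$. Admissibility and all four quantities are thus preserved, and (6) holds. ∎

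For Theorem 2, apply the same proof, preserving $\rho_1$, $\rho_2$ and $I(X_1X_2;W)$ and not decreasing $I(Y;W)$. Only
$$\rho_2=H(X_2|W_{m-1})-H(X_2|W)+H(X_2|X_1)-H(X_2|X_1W_{m-1})$$
contains terms of a new kind, namely entropies conditioned on $W_{m-1}$. For $j<m$ they change linearly in $\alpha$, because the multiplier is a function of $W_{m-1}$. For $j=m$ they do not change. Moreover, neither $\rho_1$ nor
$$I(X_1X_2;W)-\rho_2=I(X_1X_2;W_{m-1})-I(X_2;W_{m-1}|X_1)$$
depends on $p_m$. So at the last step, one equation beyond (19) again suffices, and (6) follows. ∎
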